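\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Amp}{Amp}

\title[A short proof of the total-quotient criterion]{A short proof of the total-quotient criterion\\ for filtered bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li's total-quotient criterion reduces formal filtered nefness of a flag over a polarized Hodge--Lefschetz module to formal nefness of its stages. We prove it by induction on a Young diagram, using linear algebra and the descent lemma of Cattani, Kaplan, and Schmid. The decomposition theorem, intersection cohomology, and universal families are not needed. The argument is symmetric in the given flag and the auxiliary flag against which it is tested, so the auxiliary flag may be formal as well.
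\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider two chains of surjections $F_s\twoheadrightarrow\cdots\twoheadrightarrow F_1\twoheadrightarrow F_0=0$ and $W_1\twoheadrightarrow\cdots\twoheadrightarrow W_s$ of nef vector bundles on a smooth complex projective variety, and put $G_i=\ker(F_i\to F_{i-1})$. The bundle $K=\bigoplus_iG_i\otimes W_i$ need not be nef: on $\PP^1\times\PP^1$ it can be $\OO(1,0)^{\oplus2}\oplus\OO(-1,1)$ \cite[\S7.3]{Li}. However, $K$ has the Chern classes of a quotient of $F_s\otimes W_1$, so the cohomology of $\PP(K)$ satisfies hard Lefschetz and the Hodge--Riemann relations just as if $K$ were nef.

This reasoning is unavailable when the $F_j$ exist only as lists of Chern classes. That is the situation for tautological classes of matroids, whose projective bundle rings have the K\"ahler package by Larson and Partida \cite[Theorem~1.4]{LP}. Larson and Stapledon \cite{LS} and Li and Zheng \cite{LZ} developed this package as a substitute for nefness. Li \cite{Li} extended the theory to flags, recovering the positivity theorems of Fulton--Lazarsfeld \cite{FL83} and Fulton \cite{Ful95} and proving Schubert positivity for flag matroids. The results of \cite{Li} rest on the total-quotient criterion, of which we give a short proof.

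\subsection*{Formal quotient flags}
Let $V$ be a Hodge--Lefschetz module and $\mathcal C$ a nonempty convex cone of commuting polarizing operators. A formal bundle $E$ is a list of Chern operators on $V$, all taken in one commutative algebra containing $\mathcal C$. It has a projective bundle module $W(E)$ with hyperplane class $\xi$, and it is \emph{formally nef} if $\mathcal C+\R_{>0}\xi$ polarizes $W(E)$. We count bundles of rank zero as formally nef. Section~\ref{sec:prelim} gives the definitions in full.

A \emph{formal quotient flag} is a sequence of formal bundles $G_1,\ldots,G_s$, and its \emph{total quotients} are the sums $F_j=G_1\oplus\cdots\oplus G_j$. Following \cite[Definition~3.1]{Li}, the flag is \emph{formally filtered nef} if $\bigoplus_iG_i\boxtimes W_i$ is formally nef over $(V\otimes H^*(B,\R),\,\mathcal C+\Amp(B))$ whenever $B$ is a smooth complex projective variety and $W_1\twoheadrightarrow\cdots\twoheadrightarrow W_s$ are vector bundles on $B$, possibly repeated or zero, with $W_1$ globally generated.

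\begin{theorem}[Total-quotient criterion {\cite[Theorem~1.1]{Li}}]\label{thm:criterion}
The flag $G_1,\ldots,G_s$ is formally filtered nef over $(V,\mathcal C)$ exactly when $F_1,\ldots,F_s$ are all formally nef.
\end{theorem}

The proof in \cite[\S3]{Li} applies the decomposition theorem and relative hard Lefschetz to resolutions of determinantal varieties. It then transfers the result to $V$ through universal families over Grassmannians and a rescaling in two parameters. It also invokes the constancy of monodromy filtrations \cite{CK}, and the theorems of \cite{LZ} on direct sums, simultaneous projectivization, and top Chern descent.

\subsection*{Two formal flags}
We absorb $H^*(B,\R)$ into $V$ and forget that the $W_i$ are vector bundles. This gives a more general statement, which is symmetric in the two flags and better suited to induction.

\begin{theorem}[Symmetric criterion]\label{intro:symmetric}
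Let $G_1,\ldots,G_s$ and $H_1,\ldots,H_s$ be formal bundles over $(V,\mathcal C)$. If $F_j=G_1\oplus\cdots\oplus G_j$ and $W_j=H_j\oplus\cdots\oplus H_s$ are formally nef for every $j$, then so is $K=\bigoplus_iG_i\otimes W_i$.
\end{theorem}

After both flags are split, the Chern roots of $K$ are the sums $x_a+y_b$, where $(a,b)$ runs over a Young diagram. We induct on the number of boxes. If two rows or two columns have the same length, a formal blowup of $W(K)$ in codimension two removes a box. Otherwise the diagram is a staircase $(r,r-1,\ldots,1)$, and we use the identity
\begin{equation}\label{eq:key}
r\xi=\sum_{a=1}^r(\xi-x_a-y_{r+1-a})+(x_1+\cdots+x_r)+(y_1+\cdots+y_r).
\end{equation}
Each term of the first sum is a divisor whose module belongs to a smaller diagram, and the last two terms are nef. The usual weak Lefschetz argument then applies.

Apart from the classical Hodge theory of smooth projective varieties, the only substantial result we quote is the descent lemma of \cite{CKS}, stated as Theorem~\ref{thm:descent}. It concerns a single divisor class, and is the rank-one case of the top Chern descent used in \cite{Li}. We assume nothing from \cite{Li}, \cite{LZ}, or \cite{LS}.

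\subsection*{Relation to earlier work}
What is new here is the induction on diagrams and the use of \eqref{eq:key}. Most of the supporting lemmas have precedents. Lemma~\ref{lem:weak} is the standard step from Hodge--Riemann on divisors to hard Lefschetz, as in \cite{McM,AHK}. Lemma~\ref{lem:convex} is due to Kashiwara and Kawai \cite[Proposition~1.2.2]{KK}, and we include a deduction from descent. Its application to projective bundles, together with the perturbation in Lemma~\ref{lem:small}, follows \cite{LS} and \cite[\S8]{LZ}. The Vandermonde argument in Lemma~\ref{lem:base} is adapted from \cite{LS} and \cite[Proposition~3.4]{Li}. The case $r=1$ of Lemma~\ref{lem:remove} is contained in \cite[Proposition~8.14]{LZ}.

For vector bundles on a variety, Lemma~\ref{lem:blowup}(a) is a case of \cite[Lemma~3.8]{Li}, and the idea of shrinking $K$ over a bundle of quotients of a graded piece also comes from \cite{Li}. Our treatment of blowups follows the pattern of \cite{McM,AHK} and, in codimension two, of \cite{dCM}. Finally, the reduction to staircases parallels Lascoux's expansion of the Cauchy kernel of a Young diagram from that of a staircase by Demazure operators \cite{Las}.

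\section{Preliminaries}\label{sec:prelim}

\subsection{Hodge--Lefschetz modules}
Let $A=\bigoplus_{i\ge0}A^i$ be a finite-dimensional commutative graded real algebra. A \emph{class} is an element of $A^1$. A Hodge--Lefschetz module of weight $d$, or simply a \emph{module}, is a finite-dimensional real $A$-module $V$ equipped with
\begin{itemize}
\item a bigrading $V\otimes\C=\bigoplus_{p,q\in\mathbb Z}V^{p,q}$ with $\overline{V^{p,q}}=V^{q,p}$, for which $A^i$ has bidegree $(i,i)$;
\item a nondegenerate $(-1)^d$-symmetric real bilinear form $S$, which pairs $V^{p,q}$ only with $V^{d-p,d-q}$ and satisfies $S(au,v)=(-1)^iS(u,av)$ for $a\in A^i$.
\end{itemize}
The action of $A$ need not be faithful. Let $V_l$ be the space of real points of $\bigoplus_{p+q=d-l}V^{p,q}$. A class $N$, or any operator lowering $l$ by two, is \emph{Lefschetz} if $N^l\colon V_l\to V_{-l}$ is bijective for all $l\ge1$. Injectivity suffices, because $S$ puts these spaces in duality. A Lefschetz class $N$ \emph{polarizes} $V$ if
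\[
\ii^{\,q-p}S(v,N^l\overline v)>0\qquad\text{whenever } l=d-p-q\ge0\text{ and }0\ne v\in V^{p,q}\cap\ker N^{l+1}.
\]
These are the conventions of \cite[\S2]{Li}, where nondegeneracy and parity of $S$ follow from the existence of a polarizing class. The basic example is the cohomology of a smooth complex projective variety, with $S(u,v)=(-1)^{j(j+1)/2}\int uv$ for $u$ of degree $j$. It is polarized by every ample real class.

We use two standard facts of linear algebra.
\begin{enumerate}[(L1)]
\item Being Lefschetz and being polarizing are open conditions on $(S,N)$, and a Lefschetz limit of polarizing classes is polarizing. Indeed, the primitive subspaces of a Lefschetz class vary continuously, and the forms on them are nondegenerate.
\item If $N$ and $N'$ are Lefschetz on $V$ and $V'$, then $N\otimes1+1\otimes N'$ is Lefschetz on $V\otimes V'$. If both are polarizing, it is polarizing for $S\otimes S'$. This is the Clebsch--Gordan rule for $\mathfrak{sl}_2$.
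\end{enumerate}

For any class $D$, let $V|_D=V/\ker D$, with the quotient bigrading and the form $S(u,Dv)$. It is a module of weight $d-1$, and $V_l$ maps onto $(V|_D)_{l-1}$. Since $D$ is nilpotent, $\dim V|_D<\dim V$ unless $V=0$.

\begin{theorem}[Descent lemma {\cite[Lemma~1.16]{CKS}}]\label{thm:descent}
If $N$ polarizes $V$ and $D+tN$ is Lefschetz for all $t>0$, then $N$ polarizes $V|_D$.
\end{theorem}

This is the formulation in \cite[Theorem~3.2]{Cat}, after identifying $V|_D$ with $DV$, reindexing $(p,q)$ as $(d-p,d-q)$, and making a Tate twist.

\begin{lemma}[Weak Lefschetz]\label{lem:weak}
Let $L=\sum_it_iD_i$ with all $t_i>0$, and suppose that $L$ polarizes every $V|_{D_i}$. If $l\ge1$ and $v\in V_l$ satisfies $L^lv=0$, then $D_iv=0$ for all $i$.
\end{lemma}

\begin{proof}
After complexifying, we may assume that $v\in V^{p,q}$. Its image in $(V|_{D_i})_{l-1}$ is primitive, so each term of
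\[
0=\ii^{\,q-p}S(v,L^l\overline v)=\sum_it_i\,\ii^{\,q-p}S(v,D_iL^{l-1}\overline v)
\]
is nonnegative, and the $i$th term vanishes only if $D_iv=0$.
\end{proof}

\subsection{Ample and nef classes}

\begin{lemma}[Convexity]\label{lem:convex}
Every connected component $\mathcal K$ of the set of classes polarizing $V$ is an open convex cone.
\end{lemma}

\begin{proof}
Only convexity needs proof. We induct on $\dim V$, the case $V=0$ being trivial. Any two points of $\mathcal K$ are joined by a polygonal path in $\mathcal K$, so it is enough to show that $[c,a]\cup[c,b]\subseteq\mathcal K$ implies $[a,b]\subseteq\mathcal K$. If this fails, replace $a,b$ by $c+s(a-c)$ and $c+s(b-c)$, where $s\in(0,1]$ is the least value for which the segment between these points leaves $\mathcal K$. Then $\mathcal K$ contains $a$, $b$, and the set $\mathcal T$ of convex combinations of $a,b,c$ in which $c$ has positive coefficient.

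The set $\mathcal T\cup\{a\}$ is convex, so each of its elements polarizes $V|_a$ by Theorem~\ref{thm:descent}. By induction it lies in an open convex set of classes polarizing $V|_a$, whose closure contains $b$. Hence every $L$ in the open segment $(a,b)$ polarizes $V|_a$, and by symmetry it polarizes $V|_b$. By Lemma~\ref{lem:weak}, the kernel of $L^l$ on $V_l$ is killed by $a$ for $l\ge1$, so it is zero because $a$ is Lefschetz. Thus $L$ is Lefschetz. Since $L\in\overline{\mathcal K}$, (L1) gives $L\in\mathcal K$, a contradiction.
\end{proof}

A \emph{polarized module} is a module with a chosen component $\Amp(V)$ as in Lemma~\ref{lem:convex}. We call the elements of $\Amp(V)$ \emph{ample} and those of its closure \emph{nef}. Convexity, (L1), and Theorem~\ref{thm:descent} give, respectively, the following rules.
\begin{enumerate}[(N1)]
\item The nef classes form a convex cone, and the sum of an ample class and a nef class is ample.
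\item A connected set of Lefschetz classes that contains a nef class consists of ample classes.
\item If $D$ is nef, every ample class polarizes $V|_D$. We then take $\Amp(V|_D)$ to be the component containing $\Amp(V)$.
\end{enumerate}

\subsection{Projective bundle modules}
A \emph{formal bundle} $E$ of rank $e\ge0$ is given by a polynomial
\[
P_E(z)=z^e-c_1(E)z^{e-1}+\cdots+(-1)^ec_e(E),\qquad c_j(E)\in A^j.
\]
We put $P_{E\oplus G}=P_EP_G$. The polynomial $P_{E\otimes G}$ is $\prod_{a,b}(z-x_a-y_b)$, rewritten in the elementary symmetric functions $c_j(E)$ of the $x_a$ and $c_j(G)$ of the $y_b$. For a class $D$, the line bundle $\OO(D)$ has polynomial $z-D$, and the twist $E\langle D\rangle=E\otimes\OO(D)$ has polynomial $P_E(z-D)$.

The \emph{projective bundle module} of $E$ is
\[
W(E)=W_V(E)=V[\xi]/P_E(\xi)V[\xi]=\bigoplus_{i=0}^{e-1}\xi^iV,
\]
where the \emph{hyperplane class} $\xi$ has bidegree $(1,1)$. Let $\pi\colon W(E)\to V$ extract the coefficient of $\xi^{e-1}$. The form $(\xi^iv,w)\mapsto(-1)^iS(v,\pi(\xi^iw))$, for $v\in V$ and $w\in W(E)$, makes $W(E)$ a module of weight $d+e-1$ over $A[\xi]/(P_E(\xi))$. It is zero when $e=0$. For every class $D$ there are identifications, compatible with the forms,
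\begin{equation}\label{eq:identities}
W(E\langle D\rangle)=W(E),\qquad W_V(E)|_D=W_{V|_D}(E),\qquad W(E\oplus\OO(D))|_{\xi-D}=W(E).
\end{equation}
The first is a translation of the variable, under which the hyperplane class of $E\langle D\rangle$ is $\xi+D$. The second holds coefficientwise. The third holds because multiplication by $\xi-D$ is injective on $V[\xi]$ and preserves leading coefficients.

Let $E_1,\ldots,E_k$ have positive ranks $e_1,\ldots,e_k$. Iterating the construction gives a module $W(E_1,\ldots,E_k)$, independent of the order, with hyperplane classes $\xi_1,\ldots,\xi_k$.

\begin{lemma}\label{lem:small}
Let $h_0$ be ample on $V$. There is $\epsilon_0>0$ such that $h+\sum_i\epsilon_i\xi_i$ polarizes $W(E_1,\ldots,E_k)$ for all $h$ near $h_0$ and all $\epsilon_1,\ldots,\epsilon_k\in(0,\epsilon_0)$.
\end{lemma}

\begin{proof}
Take $\xi_i'=\epsilon_i\xi_i$ as new variables. This replaces $c_j(E_i)$ by $\epsilon_i^jc_j(E_i)$ and rescales the form by a positive number. In the monomials in the $\xi_i'$, the new form and the operator $h+\sum_i\xi'_i$ extend continuously to $\epsilon_1=\cdots=\epsilon_k=0$. There the module is $V\otimes H^*(\prod_i\PP^{e_i-1},\R)$. Apply (L2) and (L1).
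\end{proof}

Since $\Amp(V)$ is connected, these classes single out one component, which we take as the ample cone of $W(E_1,\ldots,E_k)$. Adjoining the variables in stages gives the same cone, as one sees by choosing the later $\epsilon_i$ much smaller than the earlier ones. Twisting does not change the cone either, because $h+\epsilon(\xi+D)=(h+\epsilon D)+\epsilon\xi$. Letting the $\epsilon_i$ tend to zero shows that nef classes on $V$ stay nef on $W(E_1,\ldots,E_k)$.

We call a formal bundle $E$ \emph{nef} if it has rank zero or $\xi$ is nef on $W(E)$.

\begin{lemma}\label{lem:nef}
Let $E$ have positive rank. If $E$ is nef, then $h+t\xi$ is ample on $W(E)$ for all $h\in\Amp(V)$ and $t>0$. Conversely, $E$ is nef if for one $h\in\Amp(V)$ the class $h+t\xi$ is Lefschetz for all $t>0$.
\end{lemma}

\begin{proof}
The class $h+t\xi$ is ample for small $t>0$. Apply (N1) for the first assertion and (N2) for the second.
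\end{proof}

In particular, if $\Amp(V)$ is the component containing $\mathcal C$, then nefness is the same as formal nefness over $(V,\mathcal C)$.

\section{Nef sequences and the total-quotient criterion}

\subsection{Definition and statement}
In this section $V$ is a polarized module.

\begin{definition}
A sequence $(G_1,\ldots,G_s)$ of formal bundles is a \emph{nef sequence} if $G_1\oplus\cdots\oplus G_j$ is nef for every $j$.
\end{definition}

By Lemma~\ref{lem:nef}, Theorem~\ref{intro:symmetric} is equivalent to the following statement.

\begin{theorem}[Symmetric criterion]\label{thm:symmetric}
If $(G_1,\ldots,G_s)$ and $(H_s,\ldots,H_1)$ are nef sequences, then $\bigoplus_{i\le j}G_i\otimes H_j$ is nef.
\end{theorem}

We prove three lemmas on nef bundles, carry out the induction in Subsection~\ref{subsec:diagrams}, and deduce Theorem~\ref{thm:criterion} in Subsection~\ref{subsec:criterion}.

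\subsection{Base change and determinants}

\begin{lemma}\label{lem:base}
Let $G$ be a formal bundle of rank $m\ge1$.
\begin{enumerate}[\rm(a)]
\item A formal bundle $E$ over $V$ is nef if and only if it is nef over $W(G)$.
\item If $G$ is nef, then so is the class $c_1(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=W(G,\ldots,G)$, with $m$ copies of $G$ and hyperplane classes $\eta_1,\ldots,\eta_m$. Put $\sigma=\sum_i\eta_i$ and $\Delta=\det(\eta_i^{j-1})_{1\le i,j\le m}$. The symmetric group permutes the $\eta_i$, and the decomposition of $M$ by monomials shows that $v\mapsto\Delta v$ identifies $V_l$ with the alternating part of $M_l$. The product $\sigma\Delta$ is the determinant obtained from $\Delta$ by replacing the column $(\eta_i^{m-1})$ with $(\eta_i^m)$. The relations $P_G(\eta_i)=0$ therefore give $\sigma\Delta=c_1(G)\Delta$. Hence, for $D\in A^1$ and $t\in\R$, the class $D+tc_1(G)$ is Lefschetz on $V$ whenever $D+t\sigma$ is Lefschetz on $M$.

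The pairs $(D,t)$ for which $D+t\sigma$ is ample on $M$ form a convex set. It contains $(h,\epsilon)$ for $h$ ample and $\epsilon>0$ small, and then $h+\epsilon c_1(G)$ is ample on $V$. By (N2), $D+tc_1(G)$ is ample for every pair in this set. Adding a small multiple of $(h,\epsilon)$ and passing to the limit, we obtain
\begin{equation}\label{eq:average}
D+t\sigma\text{ is nef on }M\quad\Longrightarrow\quad D+tc_1(G)\text{ is nef on }V.
\end{equation}
If $G$ is nef, each $\eta_i$ is nef on $M$, and (b) is the case $(D,t)=(0,1)$. A class $D\in A^1$ that is nef on $W(G)$ is nef on $M$, hence on $V$ by the case $t=0$. Thus $D$ is nef on $V$ if and only if it is nef on $W(G)$. Applying this to the module $W(E)$ and its hyperplane class gives (a).
\end{proof}

\subsection{Removing a line bundle}

\begin{lemma}\label{lem:remove}
Let $r\ge1$, and suppose that $K=K_i\oplus\OO(\ell_i)$ with $K_i$ nef for each $1\le i\le r$. If $\ell_1+\cdots+\ell_r$ is nef, then $K$ is nef.
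\end{lemma}

\begin{proof}
We induct on $\dim V$, the case $V=0$ being trivial. By Lemma~\ref{lem:nef} and scaling, it suffices to show that $L=h+\xi$ is Lefschetz on $W(K)$ for every ample $h$. Write
\[
L=g+\frac1r\sum_{i=1}^r(\xi-\ell_i),\qquad g=h+\frac1r\sum_{i=1}^r\ell_i\in\Amp(V).
\]
By \eqref{eq:identities} and the nefness of $K_i$, the class $L$ polarizes $W(K)|_{\xi-\ell_i}=W(K_i)$.

Next, $g$ is nef on $W(K_i)$, so (N3) shows that $h+t\xi$ polarizes $W(K_i)|_g=W_{V|_g}(K_i)$ for all $t>0$. Thus each $K_i$ is nef over $V|_g$, and the class $\sum_i\ell_i$ remains nef there. By induction $K$ is nef over $V|_g$, so $L$ polarizes $W(K)|_g$.

Now let $l\ge1$ and let $w\in W(K)_l$ satisfy $L^lw=0$. By Lemma~\ref{lem:weak}, $w$ is killed by $g$ and by $\xi-\ell_1$. It is therefore killed by $g+\epsilon(\xi-\ell_1)$, which is ample for small $\epsilon>0$. Hence $w=0$.
\end{proof}

\subsection{Blowing up and blowing down}
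For vector bundles $E$ and $G$, the blowup of $\PP(E\oplus G)$ along $\PP(E)$ is the projectivization of $E\oplus\OO(1)$ over $\PP(G)$. The next lemma rests on the formal version of its cohomology decomposition.

\begin{lemma}\label{lem:blowup}
Let $E$ and $G$ be formal bundles over $V$, with $G$ of rank $m\ge2$, and let $\eta$ be the hyperplane class of $W(G)$.
\begin{enumerate}[\rm(a)]
\item If $E$ and $E\oplus G$ are nef over $V$, then $E\oplus\OO(\eta)$ is nef over $W(G)$.
\item If $m=2$ and $E\oplus\OO(\eta)$ is nef over $W(G)$, then $E\oplus G$ is nef over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=W(G)[\xi]$. The projective bundle module of $E\oplus\OO(\eta)$ over $W(G)$ is $M=R/P_E(\xi)(\xi-\eta)R$. A triangular change from the basis $1,\eta,\ldots,\eta^{m-1}$ gives
\[
R=V[\xi]\oplus R',\qquad R'=\bigoplus_{i=0}^{m-2}\eta^i(\xi-\eta)V[\xi].
\]
Since $R/(\xi-\eta)R=V[\xi]/P_G(\xi)V[\xi]$, we have $(\xi-\eta)R=P_G(\xi)V[\xi]\oplus R'$. Multiplying by $P_E(\xi)$, we obtain a decomposition of $A[\xi]$-modules
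\begin{equation}\label{eq:blowup}
M=W(E\oplus G)\oplus\bigoplus_{i=0}^{m-2}M^{(i)},\qquad M^{(i)}=\eta^i(\xi-\eta)W(E)\simeq W(E).
\end{equation}
Here $W(E\oplus G)_l\subseteq M_l$ and $\eta^i(\xi-\eta)W(E)_l\subseteq M_{l+m-2-2i}$. As a graded space, $\bigoplus_iM^{(i)}$ is therefore $W(E)\otimes H^*(\PP^{m-2},\R)$. Let $\nu$ act on it as the hyperplane class of $\PP^{m-2}$, and as zero on $W(E\oplus G)$.

(a) Choose $h\in\Amp(V)$ so large that $g=h+\eta$ is ample on $W(G)$. By Lemma~\ref{lem:base}(a), $E$ is nef over $W(G)$, and hence so is $E\langle h\rangle$. Lemma~\ref{lem:remove} with $r=1$ shows that $E\langle h\rangle\oplus\OO(g)$ is nef over $W(G)$. In other words, $\xi+h$ is nef on $M$. We now lower the coefficient of $h$.

Assign height $0$ to the first summand of \eqref{eq:blowup} and height $i-(m-2)/2$ to $M^{(i)}$. The operator $\nu$ raises height by one, whereas no component of $\eta-\nu$ raises height. Indeed, $\eta-\nu$ vanishes on $M^{(i)}$ for $i<m-2$, the summand $M^{(m-2)}$ has maximal height, and $\eta=\xi-(\xi-\eta)$ maps $W(E\oplus G)$ into $W(E\oplus G)\oplus M^{(0)}$. If $\tau_\epsilon$ acts as $\epsilon^j$ in height $j$, it follows that
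\[
\tau_\epsilon^{-1}(\xi+th+\epsilon g)\tau_\epsilon\longrightarrow\xi+th+\nu\qquad(\epsilon\to0^+),
\]
uniformly in $t$. For $t>0$ the limit is Lefschetz, by (L2) and the nefness of $E$ and $E\oplus G$.

Fix $t_0\in(0,1)$. By compactness, for all small $\epsilon>0$ the class $\xi+th+\epsilon g$ is Lefschetz throughout $t_0\le t\le1$. It is nef at $t=1$, so it is ample at $t=t_0$ by (N2). Letting $\epsilon\to0$ and then $t_0\to0$ shows that $\xi$ is nef on $M$.

(b) Now \eqref{eq:blowup} reads $M\simeq W(E\oplus G)\oplus W(E)$, with no shift in $l$. Fix $h\in\Amp(V)$. For small $t>0$, the class $h+t\xi$ is Lefschetz on both summands by Lemma~\ref{lem:small}. It is also nef on $M$, so it is ample on $M$ by (N2). By (N1) it is then ample on $M$ for every $t>0$, and in particular Lefschetz on the summand $W(E\oplus G)$. Apply Lemma~\ref{lem:nef}.
\end{proof}

Over $W(G)$ the polynomial $P_G$ has the root $\eta$, so $G=\OO(\eta)\oplus G'$ for a formal bundle $G'$ of rank $m-1$. We obtain the following refinement rule:
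\begin{equation}\label{eq:refine}
\begin{gathered}
\text{if $(\ldots,G,\ldots)$ is a nef sequence over $V$,}\\
\text{then $(\ldots,\OO(\eta),G',\ldots)$ is a nef sequence over $W(G)$.}
\end{gathered}
\end{equation}
Indeed, the old partial sums stay nef by Lemma~\ref{lem:base}(a), and the one new partial sum is nef by Lemma~\ref{lem:blowup}(a).

\subsection{Induction on Young diagrams}\label{subsec:diagrams}
We identify a partition $\lambda$ with its set of boxes $\{(a,b):1\le b\le\lambda_a\}$.

\begin{proposition}\label{prop:diagram}
Let $(\OO(x_1),\ldots,\OO(x_m))$ and $(\OO(y_1),\ldots,\OO(y_n))$ be nef sequences over $V$. For every partition $\lambda$ with at most $m$ rows and $n$ columns, the formal bundle
\[
K_\lambda(x,y)=\bigoplus_{(a,b)\in\lambda}\OO(x_a+y_b)
\]
is nef.
\end{proposition}

\begin{proof}
We induct on the number of boxes, for all $V$, $x$, and $y$ at once. The empty diagram is trivial.

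Suppose first that two nonzero rows have the same length. Choose $a$ with $\lambda_{a-1}=\lambda_a>\lambda_{a+1}$, put $b=\lambda_a$, and let $\mu$ be the partition obtained by removing the box $(a,b)$. Let $G=\OO(x_{a-1})\oplus\OO(x_a)$, and let $\eta$ be the hyperplane class of $W(G)$. Define $x'$ from $x$ by replacing the pair $(x_{a-1},x_a)$ with $(\eta,\,x_{a-1}+x_a-\eta)$. Merging two adjacent terms preserves nef sequences, so $x'$ gives a nef sequence over $W(G)$ by \eqref{eq:refine}. So does $y$, by Lemma~\ref{lem:base}(a).

Let $E$ be the part of $K_\lambda(x,y)$ indexed by the boxes other than $(a-1,b)$ and $(a,b)$. Rows $a-1$ and $a$ contribute $\bigoplus_{j<b}G\langle y_j\rangle$ to $E$, so over $W(G)$ the bundle $E$ is unchanged when $x$ is replaced by $x'$. Thus
\[
K_\lambda(x,y)=E\oplus G\langle y_b\rangle,\qquad K_\mu(x',y)=E\oplus\OO(\eta+y_b).
\]
By induction the second bundle is nef over $W(G)=W(G\langle y_b\rangle)$. Since $\eta+y_b$ is the hyperplane class of $G\langle y_b\rangle$, Lemma~\ref{lem:blowup}(b) shows that the first is nef over $V$. If two nonzero columns have the same length, exchange the roles of $x$ and $y$.

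In the remaining case $\lambda=(r,r-1,\ldots,1)$. For $1\le a\le r$, the box $(a,r+1-a)$ carries the class $\ell_a=x_a+y_{r+1-a}$. Removing this box leaves a partition, whose bundle is nef by induction. Moreover,
\[
\ell_1+\cdots+\ell_r=c_1\Bigl(\bigoplus_{a\le r}\OO(x_a)\Bigr)+c_1\Bigl(\bigoplus_{b\le r}\OO(y_b)\Bigr)
\]
is nef by Lemma~\ref{lem:base}(b). Hence $K_\lambda(x,y)$ is nef by Lemma~\ref{lem:remove}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
By Lemma~\ref{lem:base}(a), replacing $V$ with a projective bundle module affects neither the hypotheses nor the conclusion. Repeated use of \eqref{eq:refine} therefore lets us assume that $(G_1,\ldots,G_s)$ and $(H_s,\ldots,H_1)$ arise by grouping consecutive terms of nef sequences $(\OO(x_a))_a$ and $(\OO(y_b))_b$. For $x_a$ in the group of $G_i$, let $\lambda_a$ be the rank of $H_s\oplus\cdots\oplus H_i$. Then $\lambda$ is a partition and $\bigoplus_{i\le j}G_i\otimes H_j=K_\lambda(x,y)$, so Proposition~\ref{prop:diagram} applies.
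\end{proof}

\subsection{Proof of the total-quotient criterion}\label{subsec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For necessity, $F_j$ is the test bundle obtained when $B$ is a point, $W_1=\cdots=W_j=\C$, and the other $W_i$ vanish.

Conversely, assume that every $F_j$ is formally nef, and let $B$ and $W_1\twoheadrightarrow\cdots\twoheadrightarrow W_s$ be given. Regard $V_B=V\otimes H^*(B,\R)$ as a module over $A\otimes\bigoplus_iH^{i,i}(B,\R)$. By (L2), the convex set $\mathcal C+\Amp(B)$ polarizes $V_B$. Let $\Amp(V_B)$ be the component containing it, and fix $h\in\mathcal C$ and $\omega\in\Amp(B)$. For the stages of positive rank, the definition and the projective bundle formula give
\[
W_{V_B}(F_j)=W_V(F_j)\otimes H^*(B,\R),\qquad W_{V_B}(W_j)=V\otimes H^*(\PP(W_j),\R).
\]
Let $t>0$. The class $h+t\xi$ is Lefschetz on $W_V(F_j)$ by assumption. The class $\omega+t\xi$ is ample on the variety $\PP(W_j)$, because $W_j$ is a nef vector bundle. By (L2), $h+\omega+t\xi$ is Lefschetz on both modules, so $F_j$ and $W_j$ are nef over $V_B$ by Lemma~\ref{lem:nef}.

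Put $H_j=\ker(W_j\to W_{j+1})$, with $W_{s+1}=0$. By the Whitney formula, $W_j=H_j\oplus\cdots\oplus H_s$ as formal bundles. Theorem~\ref{thm:symmetric} now shows that $K=\bigoplus_iG_i\boxtimes W_i$ is nef over $V_B$. By Lemma~\ref{lem:nef}, the cone $\mathcal C+\Amp(B)+\R_{>0}\xi$ polarizes $W(K)$.
\end{proof}

\begin{remark}
Global generation of $W_1$ was used only to know that $W_1$, and hence each $W_j$, is nef. The criterion for vector bundles on a variety $Y$ \cite[Theorem~3.5]{Li} follows directly from Theorem~\ref{intro:symmetric} with $V=H^*(Y,\R)$. For $s=1$, Theorem~\ref{intro:symmetric} says that the tensor product of any two formally nef bundles is formally nef.
\end{remark}

\begin{thebibliography}{McM93}

\bibitem[AHK18]{AHK}
K. Adiprasito, J. Huh, and E. Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), no.~2, 381--452.

\bibitem[Cat08]{Cat}
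E. Cattani, \emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, Int. Math. Res. Not. IMRN (2008), no.~10, Art. ID rnn025. [arXiv:0707.1352].

\bibitem[CK82]{CK}
E. Cattani and A. Kaplan, \emph{Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure}, Invent. Math. \textbf{67} (1982), no.~1, 101--115.

\bibitem[CKS87]{CKS}
E. Cattani, A. Kaplan, and W. Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. \textbf{87} (1987), no.~2, 217--252.

\bibitem[dCM02]{dCM}
M. A. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), no.~5, 759--772.

\bibitem[Ful95]{Ful95}
W. Fulton, \emph{Positive polynomials for filtered ample vector bundles}, Amer. J. Math. \textbf{117} (1995), no.~3, 627--633.

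\bibitem[FL83]{FL83}
W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. (2) \textbf{118} (1983), no.~1, 35--60.

\bibitem[KK87]{KK}
M. Kashiwara and T. Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), no.~2, 345--407.

\bibitem[LP26]{LP}
M. Larson and E. Partida, \emph{Hodge theory for combinatorial projective bundles} (2026). [arXiv:2604.21925].

\bibitem[LS26]{LS}
M. Larson and A. Stapledon, \emph{Positivity properties of Schur classes} (2026). [arXiv:2609.13025].

\bibitem[Las03]{Las}
A. Lascoux, \emph{Double crystal graphs}, Studies in Memory of Issai Schur, Progr. Math., vol.~210, Birkh\"auser, Boston, 2003, pp.~95--114.

\bibitem[Li26]{Li}
E. Li, \emph{Schubert positivity for filtered bundles} (2026). [arXiv:2611.31862].

\bibitem[LiZ26]{LZ}
E. Li and W. Zheng, \emph{Hodge--Riemann relations for nef bundles} (2026). [arXiv:2610.37650].

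\bibitem[McM93]{McM}
P. McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), no.~2, 419--444.

\end{thebibliography}
\end{document}
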